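\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bD}{{\boldsymbol{D}}}
\newcommand{\bQ}{{\boldsymbol{Q}}}
\newcommand{\CDol}{\cC_{\rm Dol}(X,\cG_{\boldsymbol\alpha},\varphi_{\boldsymbol\alpha},\widetilde{\bQ})}
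\newcommand{\CdR}{\cC_{\rm dR}(X,\cG_{\boldsymbol\beta},\nabla_{\boldsymbol\beta},\bQ)}
\newcommand{\CB}{\cC_{\rm B}(X_{\bQ},G,\boldsymbol\gamma,M_{\boldsymbol\gamma})}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}

\title[Wild Nonabelian Hodge Correspondence via the Adjoint Bundle]{The Wild Nonabelian Hodge Correspondence for Reductive Groups via the Adjoint Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Sun extended the unramified wild nonabelian Hodge correspondence on curves from vector bundles to an arbitrary connected complex reductive group $G$. We give a simpler proof of their theorem, in which the passage from vector bundles to $G$ is algebraic. The main step uses the Harder--Narasimhan filtration of the adjoint bundle to show that a stable meromorphic parahoric Higgs torsor or connection of degree zero has polystable associated bundles. Two local lemmas then recover the parahoric structure, the irregular type and the residue from the associated bundles. No model metric and no existence theorem for metrics on $G$-bundles is needed.
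\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

On a punctured curve, nonabelian Hodge theory matches Higgs bundles, connections and local systems, each carrying filtrations at the punctures. For vector bundles with simple poles this is a theorem of Simpson \cite{Sim90}. Poles of higher order were treated by Sabbah \cite{Sab} and Biquard--Boalch \cite{BB}, and in full generality by Mochizuki \cite{Moc11,Moc21}. For a reductive structure group $G$, Boalch \cite{Boa11} found that the filtrations have to be replaced by parahoric structures. The tame correspondence for $G$ is due to Biquard--Garc\'ia-Prada--Mundet i Riera \cite{BGM} and Huang--Kydonakis--Sun--Zhao \cite{HKSZ}. The unramified wild correspondence for $G$, conjectured in \cite[\S1.5]{Boa18}, is the main theorem of Huang--Sun \cite{HS}.

The proof in \cite{HS} repeats the analysis for $G$. It builds a model metric at each puncture, compares the analytic and parahoric degrees of reductions, and then appeals to the existence proofs for harmonic metrics on $G$-bundles in \cite{BGM,HKSZ}. One would prefer to apply the vector bundle theorem to the associated bundles, as Simpson did in the compact case \cite[\S6]{Sim92}. The obstacle, discussed in the introduction of \cite{HKSZ}, is to relate the stability of a $G$-object to that of its associated bundles.

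The closest work in this direction is that of Lin--Sheng \cite{LS}. They assemble the tame correspondence from vector bundles when the parameters are rational and the Betti weights vanish, but they deduce the polystability of the associated Higgs bundles from the harmonic metrics on $G$-bundles of \cite{HKSZ}. We prove this polystability directly, in the wild case and for real weights.

\subsection{Main Result}\label{subsect_main}

Fix a connected complex reductive group $G$ and a maximal torus $T$, with Lie algebras $\fg$ and $\ft$. Fix also a connected smooth projective complex curve $X$ and a nonempty finite set $\bD\subset X$, and put $X_\bD=X\setminus\bD$. Choose a coordinate $z$ centred at each $x\in\bD$, and write
\[
R=\CC[\![z]\!],\qquad K=\CC(\!(z)\!),\qquad I=z^{-1}\CC[z^{-1}].
\]
A \emph{weight} is an element of $\Hom(\mathbb{G}_m,T)\otimes\RR\subset\ft$, and an \emph{irregular type} is an element of $\ft\otimes I$. We usually omit the index $x$ from local data, and use bold letters for collections indexed by $\bD$. At each puncture we are given
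\begin{itemize}
\item a weight $\beta$, an irregular type $Q$ and an element $s\in\ft$;
\item a nilpotent element $Y\in\fg$ commuting with $Q$, $s-\beta$ and $e^{2\pi i\beta}$, and an $\mathfrak{sl}_2$-triple $(\mathsf X,\mathsf H,Y)$ commuting with the same elements (the zero triple if $Y=0$).
\end{itemize}
This includes the situation of \cite{HS}, where $s+Y$ is the Jordan decomposition of an element commuting with $\beta$ and $Q$. The remaining data are defined by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & Dolbeault & de Rham & Betti\\
\hline
weight & $\alpha=\re s$ & $\beta$ & $\gamma=\beta-\re s$\\
\hline
residue, monodromy & $\varphi_\alpha=\frac12(s-\beta)+(Y-\mathsf H-\mathsf X)$ & $\nabla_\beta=s+Y$ & $M_\gamma=e^{-2\pi is}e^{-2\pi iY}$\\
\hline
irregular type & $\widetilde Q=\frac12Q$ & $Q$ & $Q$\\
\hline
\end{tabular}
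\end{center}
As in \cite{HS}, \emph{merohoric} abbreviates meromorphic parahoric. We consider three categories of $R$-stable objects of degree zero, with isomorphisms as morphisms:
\begin{itemize}
\item $\CDol$ consists of merohoric Higgs torsors with the Dolbeault data;
\item $\CdR$ consists of merohoric connections with the de Rham data;
\item $\CB$ consists of filtered Stokes $G$-local systems with the Betti data.
\end{itemize}
In each case only the Levi factor of the residue or formal monodromy is prescribed. The definitions are recalled in \S\ref{subsect_alg} and \S\ref{subsect_betti}.

\begin{thm*}[Huang--Sun; Theorems \ref{thm_Dol_dR} and \ref{thm_dR_B}]
There are equivalences of categories
\[
\CDol\simeq\CdR\simeq\CB.
\]
\end{thm*}

We regard a $G$-object as a tensor functor from representations of $G$ to filtered vector bundles. Proposition \ref{prop_poly} shows that a stable object gives a functor with polystable values, so that it can be composed with the correspondence for vector bundles. Lemmas \ref{lem_conj} and \ref{lem_lift} show that the composite is again a parahoric object, with the local data in the table. The Betti side is handled by the same method in \S\ref{sect_B}.

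\subsection{Further Remarks}

First, we quote two theorems on vector bundles: the wild correspondence (Theorem \ref{thm_vb}) and the irregular Riemann--Hilbert correspondence (Theorem \ref{thm_RH}). Both predate \cite{HS}. We do not reprove their analysis, and we claim nothing new for ${\rm GL}_n$. Neither theorem involves $G$-bundles, parahoric groups or reductions of structure group. The extension to $G$, which is the contribution of \cite{HS}, is proved here in full, and no result of \cite{HS,HKSZ,BGM} is used.

Second, four points in the formulation of \cite{HS} need to be made precise.
\begin{enumerate}
\item The table there has $Y-\mathsf H+\mathsf X$, which is not nilpotent if $Y\neq0$. This is a misprint: the calculation in \cite[\S3.3]{HS} produces $\Ad(e^{-\mathsf X})Y=Y-\mathsf H-\mathsf X$.
\item Two descriptions of the parahoric group $G_\theta(K)$ are used there interchangeably, and we adopt the one by limits. The one by root subgroups gives its identity component. They agree when the centralizer of $e^{2\pi i\theta}$ is connected.
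\item We test stability on all compatible reductions. Thus the parabolic subgroups $P_x\supset T$ describing a reduction at different punctures may differ by Weyl group elements, whereas \cite[\S4.2]{HS} identifies them. This is needed to recover the usual stability for ${\rm GL}_n$.
\item Connections are written $d+dQ+\cdots$, so we define the Stokes groups using $e^{-Q}$.
\end{enumerate}

Third, the proof puts no bound on the weights and allows $Q=0$. The residue has to commute only with $e^{2\pi i\beta}$, not with $\beta$. It therefore covers the tame parahoric correspondence too, as an equivalence of categories.

Finally, several ideas are borrowed. Tensor functors are used for parabolic and parahoric bundles in \cite{BBN,BBP}, and for Stokes data in \cite{HJ}. Proposition \ref{prop_poly} is an analogue of a theorem of Ramanan--Ramanathan \cite{RR}, and the first half of its proof adapts the canonical reduction of Atiyah--Bott \cite[\S10]{AB}. Testing stability on the adjoint bundle goes back to Ramanathan \cite{Ram}. Lemma \ref{lem_split} is the classical formal decoupling. Lemma \ref{lem_lift} is a graded form of the splitting of normed fibre functors (see \cite{Zie}), which has a short proof over $\CC(\!(z)\!)$. Proposition \ref{prop_RH} applies Simpson's filtered Riemann--Hilbert correspondence \cite{Sim90} to each exponential factor.

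\section{Preliminaries}

This section fixes the definitions and states the vector bundle theorem. We treat Higgs fields and connections together as $\lambda$-connections, with $\lambda=0$ and $\lambda=1$ respectively. At a puncture we write $\delta=\nabla_{z\partial_z}$ and $\dot q=z\,dq/dz$.

\subsection{Algebraic Part}\label{subsect_alg}

A \emph{valuation} on a finite-dimensional $K$-vector space $M$ is a function of the form
\[
v\Big(\sum f_je_j\Big)=\min_j(\ord f_j+a_j)
\]
for some basis $e_j$ and real numbers $a_j$. A direct sum decomposition is \emph{orthogonal} if the valuation of a vector is the minimum of those of its components. A $\CC$-linear map is \emph{filtered} if it does not decrease $v$. Subspaces, quotients, duals and tensor products inherit valuations, and every subspace has an orthogonal complement \cite[\S1]{BT}.

Put $\gr^aM=\{v\geq a\}/\{v>a\}$. The \emph{special fibre} of $M$ is
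\[
\overline M=\Big(\bigoplus_{a\in\RR}\gr^aM\Big)\Big/(z-1).
\]
It is a complex vector space of dimension $\dim_KM$, with an automorphism $\tau$ acting by $e^{2\pi ia}$ on $\gr^aM$.

\begin{defn}\label{defn_filt}
A \emph{filtered $\lambda$-connection} is an algebraic vector bundle $E$ on $X_\bD$, with a $\lambda$-connection $\nabla$ and a valuation on the formal fibre $E_x=E\otimes K$ at each $x\in\bD$. We require an orthogonal $\delta$-stable decomposition $E_x=\bigoplus_{q\in I}E_{x,q}$ such that $\delta_q:=\delta-\dot q$ is filtered on $E_{x,q}$. Morphisms are horizontal maps that are filtered at every puncture. This tensor category is denoted by $\cA_\lambda$.
\end{defn}

Let $f$ be a horizontal map from a subquotient of $E_{x,q}$ to a subquotient of $E'_{x,p}$. Then $(\dot q-\dot p)f=\delta_pf-f\delta_q$ has valuation at least $v(f)$, so $f=0$ unless $p=q$. Hence the decomposition is unique and functorial, and it passes to $\nabla$-stable subbundles and their quotients. A \emph{subobject} will mean a $\nabla$-stable subbundle with the induced valuations.

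The \emph{local type} of $E$ at $x$ is the quadruple $(\overline{E_x},Q,\tau,\Lambda)$. Here $Q$ is the grading, viewed as the operator equal to $q$ on $\overline{E_{x,q}}$, and $\Lambda$ is induced by $\delta_q-\lambda a$ on $\gr^aE_{x,q}$. The shift by $\lambda a$ makes this commute with $z$. The three operators commute. Under tensor products, $\tau$ is multiplicative, while $Q$ and $\Lambda$ obey the Leibniz rule.

The parabolic degree is computed from any nonzero rational section $e$ of $\det E$:
\[
\deg E=\sum_{p\in X_\bD}\ord_pe+\sum_{x\in\bD}v_x(e).
\]
It is additive in exact sequences. If a morphism $E\to E'$ is generically bijective, then $\deg E\leq\deg E'$, with equality only for an isomorphism. The usual slope formalism therefore applies:
\begin{itemize}
\item Every object has a Harder--Narasimhan filtration $E^{\geq a}$, indexed by slopes.
\item There is no nonzero morphism from a semistable object to one of smaller slope that is also semistable.
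\item The semistable objects of degree zero form an abelian category $\cS_\lambda$ of finite length, whose morphisms have constant rank on $X_\bD$.
\end{itemize}
The semisimple objects of $\cS_\lambda$ are the polystable objects of degree zero. They form a full subcategory $\cP_\lambda$.

We turn to $G$. For a representation $V$ with weight spaces $V_\mu$, a weight $\theta$ defines a valuation $v_\theta$ on $V\otimes K$, by taking a basis of weight vectors and giving those in $V_\mu$ the value $\mu(\theta)$. The special fibre is $V$, with $\tau=e^{2\pi i\theta}$. The parahoric group
\[
G_\theta(K)=\{g\in G(K)\mid z^\theta gz^{-\theta}\text{ has a limit as }z\to0\}
\]
consists exactly of the elements preserving $v_\theta$ for all $V$. We describe a torsor under the corresponding group scheme $\cG_{\boldsymbol\theta}$ on $X$ by its gluing data. These are a $G$-bundle $\cE$ on $X_\bD$ and, at each puncture, a $G_\theta(K)$-orbit of trivializations of $\cE$ over $K$, which we call \emph{frames}.

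\begin{defn}\label{defn_mero}
At each puncture let $A\in\fg$ commute with $Q$ and $e^{2\pi i\theta}$. A \emph{merohoric $\lambda$-connection with data $(\boldsymbol\theta,\bQ,\boldsymbol A)$} is a $\cG_{\boldsymbol\theta}$-torsor $\cE$ with a $\lambda$-connection over $X_\bD$ such that, in some frame at each puncture,
\begin{equation}\label{eq_form}
\nabla=\lambda d+dQ+(z^{-\theta}Az^\theta+b)\frac{dz}{z},\qquad b\in\fg(K),\quad v_\theta(b)>0.
\end{equation}
\end{defn}

Thus $Q$ is the irregular type and $A$ is the Levi factor of the residue. If $A$ commutes with $\theta$, as in \cite{HS}, then $z^{-\theta}Az^\theta=A$.

A reduction $\varsigma$ of $\cE|_{X_\bD}$ to a parabolic subgroup $P$ is \emph{compatible} if $\nabla$ preserves it. By the Iwasawa decomposition, there is a frame at each $x$ in which $\varsigma$ is constant and given by a conjugate $P_x\supset T$ of $P$. These frames extend the $P$-bundle to $X$. A character $\chi$ of $P$ then gives a line bundle $L(\varsigma,\chi)$ on $X$ and characters $\chi_x$ of $P_x$. The \emph{parahoric degree} is
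\[
\deg(\varsigma,\chi)=\deg L(\varsigma,\chi)+\sum_{x\in\bD}\langle\theta_x,\chi_x\rangle.
\]

\begin{defn}\label{defn_stab}
The object has \emph{degree zero} if this number vanishes for $P=G$ and all $\chi$. It is \emph{$R$-stable} if $\deg(\varsigma,\chi)>0$ whenever $\varsigma$ is a compatible reduction to a proper parabolic subgroup and $\chi$ is a nontrivial anti-dominant character trivial on the centre.
\end{defn}

\subsection{Analytic Part}

A \emph{harmonic bundle} on $X_\bD$ is a Higgs vector bundle $(E,\varphi)$ with a hermitian metric $h$ such that $\nabla_h+\varphi+\varphi^*$ is flat, where $\nabla_h$ is the Chern connection. We consider those for which, near each puncture, every eigenvalue of $\varphi$ is $dq+O(1)\,dz/z$ for some $q\in I$. Together with the bundle maps commuting with $\nabla_h$, $\varphi$ and $\varphi^*$, they form a rigid tensor category $\cH$.

Let $\Xi_0(E)$ be the Higgs bundle and $\Xi_1(E)$ the flat bundle. Each is extended meromorphically across $\bD$ by its holomorphic sections of polynomial growth, and is given the valuations $v(e)=\sup\{a\mid |e|_h=O(|z|^a)\}$. Both have the same fibres over $X_\bD$ as $E$. For an operator $\Lambda$, let $\re\Lambda$ act on each generalized eigenspace by the real part of the eigenvalue.

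\begin{thm}[Simpson, Sabbah, Biquard--Boalch, Mochizuki]\label{thm_vb}\leavevmode
\begin{enumerate}
\item[(a)] If $E\in\cH$ and $\lambda\in\{0,1\}$, then $\Xi_\lambda(E)\in\cP_\lambda$. Every object of $\cP_\lambda$ is isomorphic to one of this form.
\item[(b)] If $\Xi_1(E)$ has local type $(W,Q,\tau,\Lambda)$ at $x$, then the local type of $\Xi_0(E)$ at $x$ is isomorphic to $(W,\frac12Q,\tau e^{2\pi i\re\Lambda},\frac12\Lambda)$.
\end{enumerate}
\end{thm}

Part (a) is the unramified one-dimensional case of \cite[Theorem 1.1]{Moc21}. Part (b) is Simpson's table on each exponential factor. It says that a Jordan block of the graded residue with irregular value $q$, weight $a$ and eigenvalue $c$ corresponds to a block of the same size with irregular value $q/2$, weight $\re c$ and eigenvalue $(c-a)/2$. See \cite[Theorem 0.1]{BB}, where the details are written for semisimple residues, and \cite[Chapters 7 and 8]{Moc11} in general. We do not assume that the isomorphism in (b) is natural.

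\begin{cor}\label{cor_tensor}
The functors $\Xi_\lambda:\cH\to\cP_\lambda$ are tensor equivalences. Tensor products of semistable objects of $\cA_\lambda$ are semistable.
\end{cor}

\begin{proof}
The natural map $\Xi_\lambda(E)\otimes\Xi_\lambda(E')\to\Xi_\lambda(E\otimes E')$ is filtered and bijective over $X_\bD$. Both sides have degree zero, so it is an isomorphism. Thus $\Xi_\lambda$ is a tensor functor, and in particular it commutes with duals.

It now suffices to check full faithfulness on morphisms from the unit object. A nonzero such morphism in $\cP_\lambda$ is a holomorphic section $u$ with $\nabla u=0$ and $|u|=O(|z|^{-\epsilon})$ for all $\epsilon>0$. The Weitzenb\"ock formula (see \cite[\S4]{Sim90}) gives
\[
\Delta|u|^2=2|\nabla_hu|^2+2|(\varphi+\varphi^*)u|^2,\qquad \Delta\log|u|\geq0.
\]
By the growth bound, $\log|u|$ extends to a subharmonic function on $X$, so it is constant. Hence $u$ is killed by $\nabla_h$, $\varphi$ and $\varphi^*$, and it is a morphism in $\cH$.

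Adding a constant to the valuation at one puncture shifts all slopes by that constant. So we may assume that the two semistable objects have degree zero. They are then iterated extensions of objects of $\cP_\lambda$, and so is their tensor product.
\end{proof}

\subsection{Tensor Functors}

Let $\Rep G$ be the category of finite-dimensional representations. Our tensor functors are $\CC$-linear and symmetric. On $\Rep G$ they are automatically exact.

We use standard Tannakian duality \cite{DM}, \cite[\S6]{Sim92}. A $G$-bundle is the same as a tensor functor from $\Rep G$ to vector bundles, and likewise with a $\lambda$-connection or for local systems. A trivialization is a tensor isomorphism with the forgetful functor. The tensor automorphisms of the forgetful functor form $G$, and its natural endomorphisms obeying the Leibniz rule form $\fg$.

If $F:\Rep G\to\cA_\lambda$ is a tensor functor, the fibres of $F(\fg)$ over $X_\bD$ are Lie algebras isomorphic to $\fg$. By a \emph{nilradical} in such a Lie algebra we mean the Lie algebra of the unipotent radical of a parabolic subgroup.

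\begin{defn}\label{defn_functor}
A \emph{nilradical} of $F$ is a nonzero subobject $N\subset F(\fg)$ all of whose fibres over $X_\bD$ are nilradicals. We call $F$ \emph{stable} if $\deg F(V)=0$ for every $V$ and $\deg N<0$ for every nilradical $N$.
\end{defn}

\section{Dolbeault Category vs. de Rham Category}

We first prove that stable functors have polystable values. We then state the dictionary between merohoric objects and tensor functors and deduce the first equivalence. The dictionary is proved in \S\ref{subsect_local}.

\subsection{Polystability of Associated Bundles}

Fix a nondegenerate invariant symmetric form on $\fg$. A subspace $\fn\subset\fg$ is a nilradical if and only if
\begin{equation}\label{eq_nil}
\text{$\fn$ and $\fn^\perp$ are subalgebras, and $\fn$ acts nilpotently on every $V\in\Rep G$.}
\end{equation}
Indeed, a parabolic subalgebra is the orthogonal of its nilradical, which gives one implication. Conversely, a subalgebra $\fn$ of nilpotent elements lies in the nilradical $\mathfrak b^\perp$ of a Borel subalgebra $\mathfrak b$. Then the subalgebra $\fn^\perp$ contains $\mathfrak b$, so it is parabolic, and its nilradical is $\fn$.

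\begin{prop}\label{prop_poly}
A stable tensor functor $F:\Rep G\to\cA_\lambda$ takes values in $\cP_\lambda$.
\end{prop}

\begin{proof}
We begin with semistability. Put $E=F(\fg)$. By Corollary \ref{cor_tensor}, $E^{\geq a}\otimes F(V)^{\geq b}$ is an iterated extension of semistable objects of slope at least $a+b$. So the action $E\otimes F(V)\to F(V)$ satisfies
\begin{equation}\label{eq_HN}
E^{\geq a}\cdot F(V)^{\geq b}\subset F(V)^{\geq a+b}.
\end{equation}
Let $N=E^{>0}$. The invariant form identifies $E$ with its dual, whence $N^\perp=E^{\geq0}$. By \eqref{eq_HN}, every fibre of $N$ satisfies \eqref{eq_nil}. If $N$ were nonzero, it would be a nilradical of positive degree. Hence $N=0$ and $E=E^{\geq0}$.

Now \eqref{eq_HN} says that the fibres of $F(V)^{\geq b}$ are $\fg$-submodules of $V$. So $F(V)$ is semistable when $V$ is irreducible. As all degrees vanish, $F$ takes values in $\cS_\lambda$.

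By Corollary \ref{cor_tensor}, $\cS_\lambda$ is a neutral Tannakian category, with the fibre at a point $p\in X_\bD$ as fibre functor. Write $\cS_\lambda=\Rep\Pi$ \cite[Theorem 2.11]{DM}. After trivializing at $p$, the functor $F$ is restriction along a homomorphism $\Pi\to G$. Let $\Gamma\subset G$ be its image. It suffices to show that $\Gamma$ is reductive, since every $F(V)$ is then semisimple.

Suppose that it is not. The normalizer of a nontrivial connected unipotent subgroup of $G$ lies in a proper parabolic subgroup (Borel--Tits, see \cite[\S30.3]{Hum}). Applying this to the unipotent radical of $\Gamma$, we find a nonzero $\Gamma$-stable nilradical $\fn\subset\fg$. It is the fibre at $p$ of a subobject $N'\subset E$ of degree zero. The conditions \eqref{eq_nil} for $N'$ express the vanishing of morphisms in $\cS_\lambda$, namely
\[
N'\otimes N'\to E/N',\qquad N'^\perp\otimes N'^\perp\to E/N'^\perp,\qquad N'^{\otimes\dim V}\otimes F(V)\to F(V).
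\]
These vanish at $p$, hence everywhere. So $N'$ is a nilradical of degree zero, contradicting stability.
\end{proof}

\subsection{Statement of Results}

A merohoric $\lambda$-connection $\cE$ gives, for each $V$, an associated vector bundle $F_\cE(V)$ with a $\lambda$-connection. We equip it with the valuation that equals $v_\theta$ in every frame.

\begin{prop}\label{prop_dict}
The assignment $\cE\mapsto F_\cE$ is an equivalence from the groupoid of merohoric $\lambda$-connections with data $(\boldsymbol\theta,\bQ,\boldsymbol A)$ to the groupoid of tensor functors $F:\Rep G\to\cA_\lambda$ such that, for each $V$ and each puncture, the local type of $F(V)$ is isomorphic to
\[
(V,\ Q,\ e^{2\pi i\theta},\ A-\lambda\theta).
\]
Moreover, $\cE$ is $R$-stable of degree zero if and only if $F_\cE$ is stable.
\end{prop}

The local condition is imposed on each $V$ separately. This is why Theorem \ref{thm_vb}(b) suffices in the next proof.

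\begin{thm}\label{thm_Dol_dR}
There is an equivalence $\CDol\simeq\CdR$.
\end{thm}

\begin{proof}
By Propositions \ref{prop_dict} and \ref{prop_poly} and Corollary \ref{cor_tensor}, each side is equivalent to the groupoid of tensor functors $\Phi:\Rep G\to\cH$ for which $\Xi_\lambda\Phi$ is stable and has the prescribed local types. We check that these two conditions are the same for $\lambda=0$ and $\lambda=1$.

Subobjects of the polystable object $\Xi_\lambda\Phi(\fg)$ have degree at most zero, and those of degree zero are the images of idempotent endomorphisms. Since $\Xi_\lambda$ is fully faithful and does not change fibres, $\Xi_\lambda\Phi$ fails to be stable exactly when $\Phi(\fg)$ has a nonzero idempotent endomorphism whose image in every fibre is a nilradical. This does not involve $\lambda$.

The de Rham local type is $(V,Q,e^{2\pi i\beta},\Lambda)$, where $\Lambda$ has Jordan decomposition $(s-\beta)+Y$. Thus $\re\Lambda=\alpha-\beta$. The rule in Theorem \ref{thm_vb}(b) is invertible, and it turns this type into
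\[
\big(V,\ \tfrac12Q,\ e^{2\pi i\alpha},\ \tfrac12(s-\beta)+\tfrac12Y\big).
\]
The connected subgroup defined by the $\mathfrak{sl}_2$-triple conjugates $\frac12Y$ to $\Ad(e^{-\mathsf X})Y=Y-\mathsf H-\mathsf X$. It centralizes $Q$, $s-\beta$ and $e^{2\pi i\beta}$, hence also $\alpha-\beta$ and $e^{2\pi i\alpha}$. So the displayed type is isomorphic to the Dolbeault type $(V,\widetilde Q,e^{2\pi i\alpha},\varphi_\alpha)$.
\end{proof}

\subsection{Local Study}\label{subsect_local}

We work at one puncture. Let $H$ be the centralizer of $Q$ in $G$, and $\mathfrak h$ its Lie algebra.

\begin{lem}\label{lem_split}
The frame in \eqref{eq_form} can be chosen so that $b\in\mathfrak h(K)$.
\end{lem}

\begin{proof}
Write $\fg=\mathfrak h\oplus\mathfrak m$, where $\mathfrak m$ is the sum of the root spaces $\fg_r$ with $r(Q)\neq0$. On $\mathfrak m(K)$, the operator $\ad\dot Q$ is invertible, and its inverse raises $v_\theta$ by at least $1$. Suppose that the component $b_{\mathfrak m}$ has valuation $c>0$. Solve $[\dot Q,u]=b_{\mathfrak m}$ with $v_\theta(u)\geq c+1$. The gauge transformation $e^u\in G_\theta(K)$ replaces $b$ by $b-b_{\mathfrak m}$, up to terms of valuation at least $c+1$. We repeat this step, and the product of the gauge transformations converges $z$-adically.
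\end{proof}

\begin{lem}\label{lem_conj}
For $k=1,2$, let $(Q_k,\tau_k,\Lambda_k)\in(\fg\otimes I)\times G\times\fg$. Assume that $\tau_k$ and the coefficients of $Q_k$ are semisimple, and that they commute with each other and with $\Lambda_k$. If the two triples are conjugate under ${\rm GL}(V)$ for every $V\in\Rep G$, then they are conjugate under $G$.
\end{lem}

\begin{proof}
Let $\Lambda_k=\sigma_k+Y_k$ be the Jordan decomposition. The centralizer $C_k$ of $(Q_k,\tau_k,\sigma_k)$ is reductive. Complete $Y_k$ to an $\mathfrak{sl}_2$-triple in $\Lie C_k$, with neutral element $\mathsf H_k$ (zero if $Y_k=0$). List the coefficients of $Q_k$, followed by $\sigma_k$ and $\mathsf H_k$, as $\xi_{k1},\dots,\xi_{km}$. On a joint eigenspace of $(Q_k,\tau_k,\sigma_k)$ in $V$, the Jordan type of $Y_k$ determines the eigenvalues of $\mathsf H_k$. So the joint eigenvalues of $(\tau_k,\xi_{k1},\dots,\xi_{km})$ on $V$, with their multiplicities, do not depend on $k$.

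The centralizer of $\xi_{k1},\dots,\xi_{km}$ is a Levi subgroup, and one of its maximal tori contains $\tau_k$. After conjugation we may thus assume that $\tau_k\in T$ and $\xi_{kj}\in\ft$. For $c\in\CC^m$, the elements
\[
t_k(c)=\tau_k\exp\Big(\sum_jc_j\xi_{kj}\Big),\qquad k=1,2,
\]
have the same trace in every $V$. Hence $t_2(c)=w\,t_1(c)$ for some $w$ in the Weyl group. Since $\CC^m$ is not a finite union of proper analytic subsets, a single $w$ works for all $c$. Evaluating and differentiating at $c=0$, we see that $w$ takes $(Q_1,\tau_1,\sigma_1,\mathsf H_1)$ to $(Q_2,\tau_2,\sigma_2,\mathsf H_2)$.

We may therefore assume that these quadruples are equal. By Mal'cev's theorem, two $\mathfrak{sl}_2$-triples in $\Lie C_1$ with the same neutral element are conjugate under $C_1$ \cite[\S3.4]{CM}. In particular, so are $Y_1$ and $Y_2$.
\end{proof}

Fix $\xi_0\in\ft$ such that the numbers $\mu(\xi_0)$ are distinct for distinct characters $\mu$ of $T$. This excludes only countably many hyperplanes.

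\begin{lem}\label{lem_lift}
Let $F:\Rep G\to\cA_\lambda$ be a tensor functor and put $M(V)=F(V)_x$. Suppose that $V\mapsto\overline{M(V)}$ is trivialized so that $\tau=e^{2\pi i\theta}$ and the grading is given by $Q$. This trivialization lifts to a trivialization $M(V)\cong V\otimes K$ in which the valuation is $v_\theta$ and the grading is given by $Q$.
\end{lem}

\begin{proof}
Since $\xi_0$ commutes with $Q$ and $\tau$, it lifts to an element $\xi\in M(\fg)$ of grade $q=0$ with $v(\xi)\geq0$. This element acts on every $M(V)$ by a filtered, grade-preserving operator, naturally in $V$ and obeying the Leibniz rule. Its characteristic polynomial has coefficients in $R$ and reduces to that of $\xi_0$ on $V$.

Hensel's lemma gives a decomposition $M(V)=\bigoplus_\mu M(V)_\mu$, where the eigenvalues of $\xi$ on $M(V)_\mu$ reduce to $\mu(\xi_0)$. It is natural in $V$ and compatible with tensor products. Its projectors are polynomials in $\xi$ over $R$, so it is orthogonal and compatible with the grading. The special fibre of $M(V)_\mu$ is $V_\mu$, on which $Q$ and $\tau$ are scalars. Hence $M(V)_\mu$ lies in grade $\mu(Q)$, and its nonzero vectors have valuations in $\mu(\theta)+\ZZ$.

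It follows that the lattices
\[
M^0(V)=\bigoplus_\mu\{m\in M(V)_\mu\mid v(m)\geq\mu(\theta)\}
\]
form a tensor functor to free $R$-modules, with $M^0(V)/zM^0(V)=V$. This is a $G$-bundle over $R$, trivialized modulo $z$, and the trivialization extends over $R$ by smoothness. Then $\xi$ becomes an element of $\fg(R)$ with constant term $\xi_0$.

As $\xi_0$ is regular, the map $G\times\ft\to\fg$, $(g,t)\mapsto\Ad(g)t$, is smooth at $(1,\xi_0)$. We can thus change the trivialization, without changing it modulo $z$, so that $\xi\in\ft(R)$. Now $M(V)_\mu=V_\mu\otimes K$, and its lattice $\{v\geq\mu(\theta)\}$ is $V_\mu\otimes R$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dict}]
In the frame of Lemma \ref{lem_split}, the eigenspaces of $Q$ in $V\otimes K$ give the decomposition required in Definition \ref{defn_filt}. On $z^kV_\mu$, where the valuation is $a=k+\mu(\theta)$, the operator $\lambda z\partial_z-\lambda a$ equals $-\lambda\mu(\theta)$. Hence $\Lambda=A-\lambda\theta$, and $F_\cE$ has the stated local types. The frames of $\cE$ are exactly the trivializations in which all the valuations are $v_\theta$, so $\cE\mapsto F_\cE$ is fully faithful.

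Conversely, a functor $F$ as in the statement defines a $G$-bundle with a $\lambda$-connection on $X_\bD$. At a puncture, trivialize the tensor functor $V\mapsto\overline{F(V)_x}$. The operators in the local types then come from one triple in $(\fg\otimes I)\times G\times\fg$. By Lemma \ref{lem_conj}, we can choose the trivialization so that this triple is $(Q,e^{2\pi i\theta},A-\lambda\theta)$. Lift it by Lemma \ref{lem_lift}, and take the $G_\theta(K)$-orbit of the lift as the set of frames. In the lift, write $\delta=\lambda z\partial_z+\dot Q+B$ with $B\in\fg(K)$. Then $B$ is filtered on every $V\otimes K$, so $v_\theta(B)\geq0$. By the computation above, $B$ induces $\Lambda+\lambda\theta=A$ on the special fibre. This is \eqref{eq_form}.

It remains to compare the stability conditions. The nilradicals in $\fg$ form finitely many $G$-orbits, each closed in a Grassmannian, and a parabolic subgroup is the normalizer of its nilradical. So the nilradicals of $F_\cE$ are exactly the bundles $N=\cE_\varsigma(\fn_P)$, where $\varsigma$ is a compatible reduction to a proper parabolic subgroup $P$ with nilradical $\fn_P$. In a frame in which $\varsigma$ is given by $P_x\supset T$, the root vectors of $\fn_{P_x}$ form an orthogonal basis of $N_x$. Therefore
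\[
\deg N=\deg(\varsigma,\det\fn_P).
\]
In the same way, $\deg F_\cE(V)$ is the parahoric degree of the character $\det V$ of $G$.

The character $\det\fn_P$ is nontrivial, dominant and trivial on the centre. Conversely, every character of $P$ with these properties is a nonzero nonnegative rational combination of the characters $\det\fn_{P'}$ with $P'\supset P$ maximal, because these are positive multiples of the relevant fundamental weights. Finally, $\varsigma$ induces compatible reductions to these $P'$, and $\deg(\varsigma,\chi)$ is linear in $\chi$. So Definitions \ref{defn_stab} and \ref{defn_functor} agree. The same formulas show that the parahoric degree does not depend on the chosen frames.
\end{proof}

\section{de Rham Category vs. Betti Category}\label{sect_B}

We add filtrations to the Riemann--Hilbert correspondence for vector bundles, and then pass to tensor functors. Harmonic metrics play no role in this section.

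\subsection{Filtered Stokes Local Systems}

Let $\partial_x$ be the circle of directions at $x$. For $0\neq q\in I$, we say that $e^q$ has \emph{maximal decay} along $d\in\partial_x$ if the leading term of $q$ is real and negative there. A \emph{Stokes local system} consists of
\begin{itemize}
\item a local system $\mathbb L$ of vector spaces on $X_\bD$;
\item a graded local system $W_x=\bigoplus_{q\in I}W_{x,q}$ on each $\partial_x$;
\item an isomorphism of $W_x$ with $\mathbb L|_{\partial_x}$ away from finitely many directions.
\end{itemize}
The jump of this isomorphism across a direction $d$ must lie in $1+\bigoplus\Hom(W_{x,p},W_{x,q})$, where the sum runs over the pairs such that $e^{p-q}$ has maximal decay along $d$. Directions with trivial jump are ignored.

\begin{thm}[Irregular Riemann--Hilbert correspondence]\label{thm_RH}
Consider the algebraic connections $E$ on $X_\bD$ such that each $E_x$ is a sum $\bigoplus_{q\in I}E_{x,q}$ of $\delta$-stable subspaces, with $\delta_q$ regular singular on $E_{x,q}$. Taking flat sections and formal flat sections, and identifying them by multisummation, gives a tensor equivalence from these connections to Stokes local systems.
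\end{thm}

This is \cite[Theorem 9.11]{vdPS} at each puncture, glued to the ordinary correspondence on $X_\bD$; see also \cite{Boa21}.

We recall the description of the formal flat sections. Let $E_{q,c}$ be the generalized eigenspace of $\delta_q$ in $E_{x,q}$ for the eigenvalue $c\in\CC$. It is finite-dimensional, $zE_{q,c}=E_{q,c+1}$, and $E_{x,q}=\bigoplus_cE_{q,c}\otimes K$ as $c$ runs over representatives of $\CC/\ZZ$. Fix a base point $b_x\in\partial_x$ and a branch of $\log z$ there, and write $W_x$ also for the fibre at $b_x$. The map
\[
m\longmapsto m^\flat=e^{-q}z^{-\delta_q}m
\]
identifies $E_{q,c}$ with the generalized eigenspace of the monodromy of $W_{x,q}$ for the eigenvalue $e^{-2\pi ic}$. The monodromy becomes $e^{-2\pi i\delta_q}$, and $(zm)^\flat=m^\flat$.

A \emph{filtered Stokes local system} has in addition a decreasing $\RR$-filtration of each $W_{x,q}$ by local subsystems. We write $w(u)$ for the filtration level of a vector $u$. These objects form a tensor category $\cA_{\rm B}$, in which subobjects carry the induced filtrations. The degree is $\sum_x\sum_aa\dim\gr^aW_x$. The local type at $x$ is $(\gr W_x,Q,\gamma,M)$, where $Q$ is the grading, $\gamma$ acts by $a$ on $\gr^aW_x$, and $M$ is induced by the monodromy.

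\begin{prop}\label{prop_RH}
The rule $w(m^\flat)=v(m)-\re c$, for $m\in E_{q,c}$, lifts Theorem \ref{thm_RH} to a tensor equivalence $\cA_1\to\cA_{\rm B}$. It preserves fibres over $X_\bD$, subobjects and degrees. There is a tensor isomorphism $\overline{E_x}\cong\gr W_x$, preserving $Q$, under which
\begin{equation}\label{eq_B}
\gamma=-\re\Lambda,\qquad M=\tau^{-1}e^{-2\pi i\Lambda}.
\end{equation}
These formulas also determine $(\tau,\Lambda)$ from $(\gamma,M)$.
\end{prop}

\begin{proof}
Every $m\in E_{x,q}$ is a $z$-adically convergent sum of components $m_c\in E_{q,c}$. If $m$ lies in a $\delta_q$-stable lattice, then so does each $m_c$. Indeed, a sufficiently remote tail lies in the lattice term by term, and the finitely many other components are separated by polynomials in $\delta_q$.

Hence a valuation for which $\delta_q$ is filtered is the same as a $\delta_q$-stable filtration of $E_{q,c}$ for one $c$ in each class modulo $\ZZ$. A unipotent operator and its logarithm have the same invariant subspaces, so the rule identifies these data with the monodromy-stable filtrations of $W_{x,q}$. It is independent of the representatives $c$, and it respects morphisms and subobjects. It respects tensor products because $v$ and $c$ are both additive.

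On $\gr^aE_{q,c}$ we have $\tau=e^{2\pi ia}$, $\Lambda=\delta_q-a$, $\gamma=a-\re c$ and $M=e^{-2\pi i\delta_q}$. This gives \eqref{eq_B}. Conversely, $\gamma$ gives the real parts of the eigenvalues of $\Lambda$, and the moduli of the eigenvalues of $M$ give their imaginary parts. The unipotent part of $M$ gives the nilpotent part of $\Lambda$. Then $\tau$ is determined too.

Both degrees can be computed on determinants, so let $E$ have rank one. Take a nonzero rational section $e$ and write $\nabla e=\omega\otimes e$. At $p\in X_\bD$ we have $\ord_pe=\Res_p\omega$. At $x\in\bD$, write $e=fm$ with $m\in E_{q,c}$. Then $\Res_x\omega=\ord f+c$, so $v_x(e)=\re\Res_x\omega+w(m^\flat)$. The two degrees agree by the residue theorem.
\end{proof}

\subsection{The Betti Category}\label{subsect_betti}

Let $H_x$ be the centralizer of $Q_x$. For $d\in\partial_x$, let $\mathbb{S}{\rm to}_d$ be the unipotent group whose Lie algebra is the sum of the root spaces $\fg_r$ such that $e^{-r(Q_x)}$ has maximal decay along $d$. A \emph{Stokes $G$-local system} consists of a $G$-local system on $X_\bD$, an $H_x$-local system on each $\partial_x$, and an identification of the two resulting $G$-local systems on $\partial_x$ away from finitely many directions, with jumps in the groups $\mathbb{S}{\rm to}_d$.

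These pieces glue to a local system on the surface $X_\bQ$ of \cite[\S8]{Boa14}, in which $\partial_x$ is thickened to an annulus and one point is removed for each nontrivial $\mathbb{S}{\rm to}_d$. Trivializing the $H_x$-local systems at the points $b_x$ gives a representation $\rho$ of the fundamental groupoid of $X_\bQ$, which is the description used in \cite{HS}.

Let $P_\gamma$ be the parabolic subgroup defined by the roots with $r(\gamma)\geq0$, and let $L_\gamma$ be the centralizer of $\gamma$. We call $\rho$ \emph{$\boldsymbol\gamma$-filtered} if its monodromy around each $\partial_x$ lies in $H_x\cap P_{\gamma_x}$. Isomorphisms are given by the action of $\prod_x(H_x\cap P_{\gamma_x})$. We say that $\rho$ has \emph{Levi factors $M_{\boldsymbol\gamma}$} if the image of this monodromy in $H_x\cap L_{\gamma_x}$ is conjugate there to $M_{\gamma_x}$.

A \emph{compatible reduction} of $\rho$ is a family of parabolic subgroups $P_x$ such that $Q_x\in\Lie P_x\otimes I$ and $\rho(\ell)P_x\rho(\ell)^{-1}=P_y$ for every path $\ell$ from $b_x$ to $b_y$. The parabolic subgroups $H_x\cap P_x$ and $H_x\cap P_{\gamma_x}$ of $H_x$ share a maximal torus. After an isomorphism, we may therefore assume that $T\subset P_x$ for all $x$. The degree of the reduction with respect to a character $\chi$ is then $\sum_x\langle\gamma_x,\chi_x\rangle$. With this degree, Definition \ref{defn_stab} gives the notions of degree zero and $R$-stability, and hence the category $\CB$. Definition \ref{defn_functor} applies without change to functors into $\cA_{\rm B}$.

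\begin{prop}\label{prop_dictB}
The $\boldsymbol\gamma$-filtered Stokes $G$-local systems with Levi factors $M_{\boldsymbol\gamma}$ form a groupoid equivalent to that of tensor functors $F:\Rep G\to\cA_{\rm B}$ such that, for each $V$ and each puncture, the local type of $F(V)$ is isomorphic to $(V,Q,\gamma,M_\gamma)$. The $R$-stable objects of degree zero correspond to the stable functors.
\end{prop}

\begin{proof}
Given $\rho$, grade each $V$ by $Q$ and filter it by $\gamma$. The subgroup of $G$ preserving all these gradings and filtrations is $H\cap P_\gamma$. So we obtain a functor $F_\rho$ with the stated local types, and $\rho\mapsto F_\rho$ is fully faithful.

Conversely, let $F$ be given, and let $W(V)$ be the fibre at $b_x$ of the graded local system of $F(V)$. Formula \eqref{eq_B} matches the triples
\begin{equation}\label{eq_match}
(Q,\ e^{2\pi i\beta},\ s-\beta+Y)\qquad\text{and}\qquad(Q,\ \gamma,\ M_\gamma).
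\end{equation}
By Proposition \ref{prop_RH} and Lemma \ref{lem_conj}, the functor $\gr W$ therefore has a trivialization in which its operators are $(Q,\gamma,M_\gamma)$.

As in Lemma \ref{lem_lift}, lift $\xi_0$ to an element $\xi\in W(\fg)$ of grade $q=0$ with $w(\xi)\geq0$. The spectral projectors of $\xi$ on $W(V)$ preserve the grading and the filtration. The generalized eigenspace for $\mu(\xi_0)$ has associated graded $V_\mu$. So it lies in grade $\mu(Q)$, its nonzero vectors have level $\mu(\gamma)$, and it maps isomorphically to $V_\mu$. These isomorphisms form a trivialization of $W$ in which the grading is given by $Q$ and the filtration by $\gamma$.

In this trivialization the monodromy lies in $H\cap P_\gamma$ and has Levi factor $M_\gamma$. The jumps across a direction $d$ define a unipotent element of $G$. In a faithful representation, its logarithm lies in the sum of the spaces $\Hom(W_p,W_q)$ allowed at $d$, and this sum meets $\fg$ in $\Lie\mathbb{S}{\rm to}_d$. Thus $F\cong F_\rho$ for some $\rho$.

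A nilradical $N$ of $F_\rho$ is a family of nonzero nilradicals $\fn_{P_x}\subset\fg$, carried to one another by $\rho$ and stable under the coefficients of $\ad Q_x$. As the normalizer of $\fn_{P_x}$ is $P_x$, this is the same as a compatible reduction to a proper parabolic subgroup. When $T\subset P_x$ for all $x$, we have
\[
\deg N=\sum_x\langle\gamma_x,\det\fn_{P_x}\rangle,\qquad \deg F_\rho(V)=\sum_x\langle\gamma_x,\det V\rangle.
\]
The argument on characters at the end of the proof of Proposition \ref{prop_dict} now shows that the two stability conditions agree.
\end{proof}

\begin{thm}\label{thm_dR_B}
There is an equivalence $\CdR\simeq\CB$.
\end{thm}

\begin{proof}
By Propositions \ref{prop_dict} and \ref{prop_dictB}, the two sides are the groupoids of stable tensor functors into $\cA_1$ and $\cA_{\rm B}$ with the local types \eqref{eq_match}. Composition with the equivalence of Proposition \ref{prop_RH} matches these local types. It preserves fibres, subobjects and degrees, and hence stability.
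\end{proof}

\end{document}
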